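\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Bounded ancient Stokes flows]{A classification of bounded ancient Stokes flows in unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an unbounded domain with scale-invariant Lipschitz geometry, a bounded ancient solution of the no-slip Stokes system is determined, up to a steady solution, by a time-dependent potential flow. We find exactly which potential flows occur for Lipschitz graph domains in dimensions two and three, and for exterior domains and domains conical at infinity in all dimensions.
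\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subsetneq\R^n$, $n\ge2$, be an unbounded domain, and let $d(x)=\operatorname{dist}(x,\partial\Omega)$. We consider bounded solutions of
\begin{equation}\label{stokes}
\partial_tu-\Delta u+\nabla p=0,\quad \dv u=0\quad\text{in }\Omega\times(-\infty,0),\qquad u|_{\partial\Omega}=0 .
\end{equation}
For a large class of domains we prove that, modulo steady solutions, they correspond bijectively to the potential flows $H(x,t)$ tangent to $\partial\Omega$, taken modulo steady ones, such that
\begin{equation}\label{osc}
|H(x,t)-H(x,s)|\le C\qquad\text{whenever }|t-s|\le d(x)^2 .
\end{equation}

We extend velocities by zero outside $\Omega$, and write $u_\varphi=\int u(\cdot,t)\varphi(t)\,dt$.

\begin{definition}
A field $u\in L^\infty(\Omega\times(-\infty,0))$ is a \emph{bounded ancient solution} if, for every $\varphi\in C_c^\infty(-\infty,0)$, we have $u_\varphi\in H^1_\loc(\R^n)$, $\dv u_\varphi=0$, and $-\Delta u_\varphi+\nabla p=u_{\varphi'}$ in $\Omega$ for some distribution $p$.
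\end{definition}

For smooth boundaries these are the very weak solutions of \cite{JSS}; see the remark after Lemma \ref{cacc}.

\begin{definition}
The domain $\Omega$ is \emph{admissible} if there is $M$ such that:
\begin{itemize}
\item[(G1)] for $x\in\partial\Omega$, in the ball with center $x$ and radius $(1+|x|)/M$, the set $\Omega$ agrees with a rotated epigraph of an $M$-Lipschitz function;
\item[(G2)] for $x\in\overline\Omega$ and $r>0$, there is a John domain $D(x,r)$ with constant $M$ such that $\Omega\cap B_r(x)\subset D(x,r)\subset\Omega\cap B_{Mr}(x)$.
\end{itemize}
\end{definition}

Every Lipschitz domain that agrees outside a ball with a Lipschitz epigraph, or with the cone over a Lipschitz domain $\Sigma\subset S^{n-1}$, is admissible. For $D(x,r)$ one takes a ball or a truncated epigraph if $r$ is small compared with $1+|x|$, and otherwise the part of $\Omega$ in a large cylinder or ball around the origin. We allow $\Sigma=S^{n-1}$, which gives the exterior domains.

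\begin{definition}
A field $g\in L^2_\loc(\overline\Omega)$ is \emph{solenoidal} if $\int_\Omega g\cdot\nabla\eta=0$ for all $\eta\in H^1(\Omega)$ with bounded support. Let $\cH$ be the space of solenoidal gradients $V=\nabla h$ with $\sup_x\|V\|_{L^2(\Omega\cap B_1(x))}<\infty$. Let $\cP$ be the space of measurable maps $H:(-\infty,0)\to\cH$ satisfying \eqref{osc} for all $x\in\Omega$ and all $s,t$ outside a null set. The least constant in \eqref{osc} is denoted by $[H]$.
\end{definition}

Thus $h$ is harmonic with zero Neumann data. If $\partial\Omega$ is uniformly smooth, $\cH$ is just the space of bounded potential flows tangent to the boundary.

\begin{theorem}\label{A}
Let $\Omega$ be admissible, $n\ge2$.
\begin{itemize}
\item[(i)] For every bounded ancient solution $u$ there is $H\in\cP$, unique up to a time-independent element of $\cH$, such that
\begin{equation}\label{asym}
\big|(u-H)(x,t)-(u-H)(x,s)\big|\le C\|u\|_\infty\frac{|t-s|^{1/2}}{d(x)}
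\end{equation}
for all $s,t$ outside a null set and all $x$ with $d(x)^2\ge|t-s|$. In particular $[H]\le C\|u\|_\infty$. Here $C=C(n,M)$. We call $H$ the \emph{driving flow} of $u$.
\item[(ii)] $u$ is independent of $t$ if and only if $H$ is.
\item[(iii)] Suppose that $n\le3$ or that $\partial\Omega$ is uniformly $C^1$. Then all bounded ancient solutions are steady if and only if $\cH=\{0\}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{B}
Let $\Omega$ be a Lipschitz domain which agrees outside a ball with
\begin{itemize}
\item[(a)] a Lipschitz epigraph, where $n=2$ or $3$; or
\item[(b)] the cone over a Lipschitz domain $\Sigma\subset S^{n-1}$, where $n\ge2$, and $\partial\Omega$ is $C^1$ if $n\ge4$.
\end{itemize}
Let $\mathcal A$ be the space of bounded ancient solutions and $\mathcal S$ the subspace of steady ones. Then $u\mapsto H$ is an isomorphism of $\mathcal A/\mathcal S$ onto $\cP/\cH$, and
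\[
C^{-1}[H]\le\inf_{v\in\mathcal S}\|u-v\|_\infty\le C[H],\qquad C=C(\Omega).
\]
Moreover $\mathcal S=\{0\}$, except in exterior domains with $n\ge3$, where $\dim\mathcal S=n$.
\end{theorem}

In case (b) the answer can be made explicit. Write the nonzero Neumann eigenvalues of $\Sigma$, with multiplicity, as $\mu_j(\mu_j+n-2)$, where $0<\mu_1\le\mu_2\le\cdots$. Let $N$ be the number of $j$ with $\mu_j\le1$.

\begin{theorem}\label{C}
Let $\Omega$ be as in (b), with $C^2$ boundary.
\begin{itemize}
\item[(i)] $\cH$ has a basis $V_1,\dots,V_N$ such that $\sum_ja_j(t)V_j$ is the driving flow of a bounded ancient solution if and only if, outside a null set of times,
\begin{equation}\label{holder}
|a_j(t)-a_j(s)|\le C(1+|t-s|)^{(1-\mu_j)/2},\qquad j=1,\dots,N .
\end{equation}
In particular, $u=0$ is the only bounded ancient solution if and only if the first nonzero Neumann eigenvalue of $\Sigma$ exceeds $n-1$.
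\item[(ii)] In an exterior domain, the bounded ancient solutions are parametrized by $L^\infty(-\infty,0;\R^n)$ if $n\ge3$, and by $L^\infty(-\infty,0;\R^2)/\R^2$ if $n=2$.
\item[(iii)] In a planar exterior domain there is a bounded ancient solution such that, for almost every $t$, $u(x,t)$ has no limit as $|x|\to\infty$.
\end{itemize}
\end{theorem}

\noindent\textbf{Remarks}: For a planar sector of opening $\vartheta<2\pi$ with rounded vertex, $\mu_1=\pi/\vartheta$. So nonzero solutions exist exactly when $\vartheta\ge\pi$, and for $\vartheta>\pi$ the amplitude $a_1$ need not be bounded. For the half-space, $N=n-1$, the $V_j$ are the constant tangential fields, and uniqueness forces $u$ to be a shear flow. For general Lipschitz epigraphs with $n\ge4$, Theorem \ref{A} applies, but we determine neither $\mathcal S$ nor the exact range of $u\mapsto H$. Pipes, layers and domains with several ends are not admissible and are not treated.

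\medskip

The starting point is the theorem of Jia, Seregin and \v Sver\'ak \cite{JSS}. They treated bounded domains, $\R^n$ and the half-space, and proved that $u=a(t)+O(|x|^{2-n})$ in smooth exterior domains with $n\ge3$. Theorem \ref{C} shows that every bounded $a$ occurs there exactly once. It also settles the planar exterior case, where no such expansion holds. Abe \cite{Abe1} proved that ancient solutions in $L^\infty_tL^\nu_x$, $1<\nu<\infty$, vanish in smooth exterior domains with $n\ge2$. Maekawa, Miura and Prange \cite{MMP} identified the pressure-driven solutions in the half-space in uniformly local classes. Kozlov and Rossmann \cite{KR} showed that the Neumann eigenvalues of $\Sigma$ govern the spatial asymptotics for the initial-boundary value problem in three-dimensional cones.

The Fourier transform used in \cite{JSS} is not available in our domains. Instead we split the pressure into a harmonic function with zero Neumann data and a part generated in a thin layer along the boundary. Estimating the pressure through a Neumann problem, and combining this with a blow-up argument, is the method of Abe and Giga \cite{AG}. Absorbing the pressure by comparing two scales appears in the resolvent estimates of \cite{AGH}, and for nonsmooth domains in Geng and Shen \cite{GS} and Shen \cite{Shen}. The first bound in Lemma \ref{neumann} is an analogue of the pressure estimates in \cite{GS}. We iterate an inequality for time derivatives as Colding and Minicozzi \cite{CM} do for the heat equation. The test field in Lemma \ref{mellin} comes from the work of Kozlov, Maz'ya and Schwab \cite{KMS} on three-dimensional cones. The Stokes paradox was used to close a compactness argument by Abe \cite{Abe2}.

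Section 2 contains the decomposition of the pressure, and Section 3 the proof of Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in Section 4 for graph domains and cones, and in Section 5 for exterior domains.

\medskip
\noindent\textbf{Notation}. For $x\in\R^n$ put $\Omega_r(x)=\Omega\cap B_r(x)$ and
\begin{gather*}
A_rf(x)=\Big(r^{-n}\int_{\Omega_r(x)}|f|^2\Big)^{1/2},\\
\|f\|_{(r)}=\sup_xA_rf(x),\qquad \langle f\rangle_r=\sup_x\inf_cA_r(f-c)(x).
\end{gather*}
For $r\le R$ we have $C^{-1}\|f\|_{(R)}\le\|f\|_{(r)}\le(R/r)^{n/2}\|f\|_{(R)}$. We call $f$ \emph{tame} if $\sup_{R\ge1}\langle f\rangle_R<\infty$.

\section{Some technical lemmas}

In Sections 2 and 3 the domain is admissible. The constants in the estimates of this section depend only on $n$ and $M$. Functions may take values in a separable Hilbert space. The scalar estimates that we quote extend to that setting by expanding in an orthonormal basis and using Minkowski's inequality.

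By (G2), $|\Omega_r(x)|\ge cr^n$ for $x\in\overline\Omega$, and the Sobolev--Poincar\'e inequalities hold uniformly in the sets $D=D(x,r)$. Also, every $f\in L^2(D)$ of mean zero equals $\dv b$ for some $b\in H^1_0(D)$ with $\|\nabla b\|_{L^2}\le C\|f\|_{L^2}$ \cite{ADM}. We call $b$ a Bogovskii field.

Call $B_S(y)$ \emph{small} if $S\le c_0(1+|y|)$. Here $c_0$ is chosen so that $B_{8S}(y)$ then either misses $\partial\Omega$ or lies in one of the balls of (G1). A ball $B_S(y)$ that is not small lies in $B_{CS}(0)$. Hence, for any $r\le S$, it has the following covering:
\begin{equation}\label{cover}
B_{Cr}(0),\ \text{and at most $C$ small balls of each radius $2^jr\le CS$, $j\ge0$.}
\end{equation}
In particular the set $N_r=\{x\in\R^n:d(x)<2r\}$ satisfies $|N_r\cap B_S(y)|\le CrS^{n-1}$ for every ball.

\begin{lemma}\label{local}
There are $\nu>2$ and $\alpha>0$ with the following properties. Let $\psi$ be an $H^1$ weak solution of $-\Delta\psi=f$ in $\Omega_{2S}(y)$ with zero Neumann data on $\partial\Omega\cap B_{2S}(y)$. Put $J(y,S)=A_S\nabla\psi(y)+SA_Sf(y)$.
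\begin{itemize}
\item[(i)] $\big(S^{-n}\int_{\Omega_S(y)}|\nabla\psi|^\nu\big)^{1/\nu}\le CJ(y,2S)$. Consequently, with $\delta=\frac12-\frac1\nu$,
\begin{equation}\label{layer}
A_S(1_{\{d\le\rho\}}\nabla\psi)(y)\le C(\rho/S)^\delta J(y,2S),\qquad\rho>0 .
\end{equation}
\item[(ii)] If $B_{S/2}(y)$ is small, then \eqref{layer} holds with $\frac12$ in place of $\delta$.
\item[(iii)] If $f=0$ and $r\le S$, then $\operatorname{osc}_{\Omega_r(y)}\psi\le C(r/S)^\alpha\inf_cA_{2S}(\psi-c)(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (iii) are the estimates of Meyers and of De Giorgi and Moser \cite{Gia}. Their proofs use only the Caccioppoli inequality, the volume bound and the Sobolev--Poincar\'e inequality. Then \eqref{layer} follows from H\"older's inequality.

For (ii) we use the theorem of Jerison and Kenig \cite{JK}: in a bounded Lipschitz domain, the nontangential maximal function of the gradient of a harmonic function is bounded in $L^2$ of the boundary by the normal derivative. Let $\psi_0$ be the Newtonian potential of $f1_{\Omega_{2S}(y)}$. By the $H^2$ estimate and the trace theorem, the integral of $|\nabla\psi_0|^2$ over any vertical translate of the boundary graph, within $B_{2S}(y)$, is at most $CS^{n-1}J(y,2S)^2$. Cover $\partial\Omega\cap B_{3S/2}(y)$ by the bases of boundedly many truncated epigraphs of size comparable to $S$ in $\Omega_{2S}(y)$. By Fubini's theorem we can choose them so that $\int|\nabla(\psi-\psi_0)|^2$ over their other faces has the same bound. Apply \cite{JK} to $\psi-\psi_0$ in each of them, and integrate along vertical segments of length $C\rho$. This proves (ii) for $\rho\le cS$; for larger $\rho$ it is trivial.
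\end{proof}

\begin{lemma}\label{pot}
A tame function with solenoidal gradient is constant. There is $\epsilon_0>0$ such that, for $V\in\cH$, $H\in\cP$, $R>0$, and $s,t$ outside a null set,
\begin{equation}\label{potest}
\|V\|_{(R)}\le C\sup_{d>\epsilon_0R}|V|,\qquad \|H(t)-H(s)\|_{(R)}\le C\Big(1+\frac{|t-s|}{R^2}\Big)[H].
\end{equation}
\end{lemma}

\begin{proof}
For the first statement let $S\to\infty$ in Lemma \ref{local}(iii). By \eqref{layer},
\[
\|V\|_{(R)}\le C\epsilon_0^\delta\|V\|_{(R)}+C\sup_{d>\epsilon_0R}|V| ,
\]
which gives the first inequality. The second follows by dividing $[s,t]$ into steps of length at most $\epsilon_0^2R^2$.
\end{proof}

The next lemma is the main estimate of this section. Note that $G$ need not decay.

\begin{lemma}\label{neumann}
Let $G$ be a field supported in $\{d\le\rho\}$ with $\|G\|_{(\rho)}<\infty$. There is $w\in H^1_\loc(\overline\Omega)$ such that $\nabla w-G$ is solenoidal and, for all $R\ge\rho$,
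\[
\langle w\rangle_R\le C\rho\|G\|_{(\rho)},\qquad \langle w\rangle_R\le CR(\rho/R)^\delta\|G\|_{(R)} .
\]
\end{lemma}

\begin{proof}
It is enough to prove the bounds for $G\in L^2$ and the solution with $\nabla w\in L^2$. The general case follows by truncating $G$, using the Caccioppoli inequality, and taking a weak limit.

Fix $x_0$. Let $f$ be supported in $\Omega_R(x_0)$, with mean zero and $\|f\|_{L^2}=R^{-n/2}$. Let $\psi$ be the finite energy solution of $-\Delta\psi=f$ with zero Neumann data. Then $\|\nabla\psi\|_{L^2}\le CR^{1-n/2}$ and $\int wf=\int G\cdot\nabla\psi$. By duality it suffices to bound this integral.

\emph{Step 1.} For $S\ge2R$,
\begin{equation}\label{decay}
\|\nabla\psi\|_{L^2(\Omega\setminus B_S(x_0))}\le C(R/S)^\alpha S^{1-n/2}.
\end{equation}
Indeed, let $F$ vanish in $B_S(x_0)$, with $\|F\|_{L^2}=1$, and let $\nabla z$ be its orthogonal projection onto gradients. Then $z$ solves the homogeneous Neumann problem in $\Omega_S(x_0)$, and
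\[
\Big|\int F\cdot\nabla\psi\Big|=\Big|\int fz\Big|\le C\operatorname{osc}_{\Omega_R(x_0)}z .
\]
Lemma \ref{local}(iii) and the Poincar\'e inequality give \eqref{decay}.

\emph{Step 2.} There is $K\ge4$ such that, for all $y$ and $S\ge r$,
\begin{equation}\label{ball}
\int_{N_r\cap B_S(y)}A_r\nabla\psi\,dx\le CrS^{n-1}J(y,KS).
\end{equation}
By Cauchy--Schwarz and Fubini, the left side is at most
\[
C(rS^{n-1})^{1/2}\|\nabla\psi\|_{L^2(\Omega_{2S}(y)\cap\{d<3r\})}.
\]
So \eqref{ball} holds with $K=4$ if $S\le Cr$, and also, by Lemma \ref{local}(ii), if the ball is small. Otherwise use the covering \eqref{cover}. For a ball $B_T(y')$ of the covering, H\"older's inequality and Lemma \ref{local}(i) give
\[
J(y',4T)\le C(S/T)^\gamma J(y,KS),\qquad \gamma=\max\{n/\nu,\ n/2-1\}.
\]
Since $\gamma<n-1$, the sum of $T^{n-1}(S/T)^\gamma$ over the covering is at most $CS^{n-1}$. This proves \eqref{ball}.

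\emph{Step 3.} Let $r\le2R$. Cover $\R^n$ by $B_{8KR}(x_0)$ and, for each $S=2^j\cdot8KR$, $j\ge0$, by at most $C$ balls $B_{S/4K}(y)$ with $S\le|y-x_0|\le2S$. For these balls \eqref{decay} gives $J(y,S/4)\le CS^{1-n}(R/S)^\alpha$. Also $J(x_0,8K^2R)\le CR^{1-n}$. Summing \eqref{ball}, we obtain
\begin{equation}\label{L1}
\int_{N_r}A_r\nabla\psi\,dx\le Cr,\qquad r\le2R .
\end{equation}
For $r\ge\rho$, Fubini and Cauchy--Schwarz give
\[
\int|G||\nabla\psi|\le C\|G\|_{(r)}\int_{N_r}A_r(1_{\{d\le\rho\}}\nabla\psi)\,dx .
\]
The choice $r=\rho$ and \eqref{L1} prove the first bound. For $r=R$, \eqref{layer} and \eqref{L1} bound the last integral by
\[
C(\rho/R)^\delta\int_{N_R}\big(A_{2R}\nabla\psi+RA_{2R}f\big)\,dx\le CR(\rho/R)^\delta .
\]
This proves the second.
\end{proof}

We call $(v,g)$ a \emph{steady pair} if $v\in H^1_\loc(\R^n)$ vanishes outside $\Omega$, both $v$ and $g$ are solenoidal, $\|v\|_{(1)}+\|g\|_{(1)}<\infty$, and $-\Delta v+\nabla p=g$ in $\Omega$ for some $p$. Since $\Omega$ is Lipschitz, $p\in L^2_\loc(\overline\Omega)$.

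\begin{lemma}\label{cacc}
For a steady pair, and all $x$ and $r$,
\[
A_r\nabla v(x)+\inf_cA_r(p-c)(x)\le C\big(r^{-1}A_{Cr}v(x)+rA_{Cr}g(x)\big).
\]
\end{lemma}

\begin{proof}
We may assume $x\in\overline\Omega$. Let $\chi$ be a cutoff between $B_r(x)$ and $B_{2r}(x)$, and let $b$ be a Bogovskii field for $v\cdot\nabla\chi^2$ in $D=D(x,2r)$. Testing with $\chi^2v-b$ gives, for any $\epsilon>0$,
\[
r^2\int_{\Omega_r(x)}|\nabla v|^2\le\epsilon r^2\int_D|\nabla v|^2+C_\epsilon\int_D\big(|v|^2+r^4|g|^2\big).
\]
This holds for all balls, so the absorption lemma of \cite{Simon} removes the first term on the right. Testing with a Bogovskii field for $p-c$, where $c$ is the mean of $p$ over $D$, gives $\|p-c\|_{L^2(D)}\le C(\|\nabla v\|_{L^2(D)}+r\|g\|_{L^2(D)})$.
\end{proof}

\noindent\textbf{Remark}: Let $\partial\Omega$ be smooth and let $u$ be a bounded very weak solution as in \cite{JSS}. Take a bounded smooth subdomain sharing a piece of its boundary with $\Omega$. There $u_\varphi$ is the sum of the $H^2\cap H^1_0$ solution with force $u_{\varphi'}$ and the Poisson integral of bounded boundary data. The very weak formulation says that these data vanish on the shared piece. So $u_\varphi$ is $H^1$ up to that piece, with zero trace, and $u$ is a solution in our sense. The converse follows by integration by parts.

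\begin{lemma}\label{press}
The pressure of a steady pair has a decomposition $p=q+h$, unique up to constants, with $q$ tame and $\Pi(v,g):=\nabla h\in\cH$. Put $E(\rho,R)=\rho^{-2}\|v\|_{(R)}+\|g\|_{(R)}$. For $0<\rho\le R$,
\begin{align}
\langle q\rangle_R&\le C\rho E(\rho,\rho),\label{q1}\\
\langle q\rangle_R+\|\nabla v\|_{(R)}&\le CR(\rho/R)^\delta E(\rho,R).\label{q2}
\end{align}
The map $\Pi$ is linear, and $\Pi(0,V)=V$ for $V\in\cH$. If steady pairs are bounded in $\|\cdot\|_{(1)}$ and converge weakly in $L^2_\loc$, then the limit is a steady pair and their images under $\Pi$ converge weakly to its image.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{pot}. For existence fix $\rho$. Take a partition of unity $\{\phi_j\}$ subordinate to balls $B_\rho(x_j)$ of bounded overlap, with $|\nabla\phi_j|\le C/\rho$. Put $p_\rho=\sum c_j\phi_j$ in $\Omega$, where $c_j$ is the mean of $p$ over $\Omega_{2\rho}(x_j)$. Then
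\[
A_\rho(p-p_\rho)(x)+\rho A_\rho\nabla p_\rho(x)\le C\inf_cA_{C\rho}(p-c)(x).
\]
Let $\zeta=0$ for $d\le\rho/2$ and $\zeta=1$ for $d\ge\rho$, with $0\le\zeta\le1$ and $|\nabla\zeta|\le C/\rho$. Set $\tilde p=\zeta p+(1-\zeta)p_\rho$ and $\omega_{ij}=\partial_jv_i-\partial_iv_j$. We have $v\in H^2_\loc(\Omega)$ and $\nabla p=g+\dv\omega$. Therefore $\nabla\tilde p=g+\dv(\zeta\omega)+G$, where
\[
G=(1-\zeta)(\nabla p_\rho-g)-\omega\nabla\zeta+(p-p_\rho)\nabla\zeta .
\]
The field $\dv(\zeta\omega)$ is solenoidal, because $\zeta\omega$ is antisymmetric and vanishes near $\partial\Omega$. The field $G$ is supported in $\{d\le\rho\}$. Summing the squares of the estimates of Lemma \ref{cacc} over balls of radius $\rho$, we get
\[
\|G\|_{(R)}+\rho^{-1}\|p-\tilde p\|_{(R)}+\rho^{-1}\|\nabla v\|_{(R)}\le CE(\rho,R),\qquad R\ge\rho .
\]
Take $w$ from Lemma \ref{neumann}, and put $q=p-\tilde p+w$ and $h=\tilde p-w$. Then $\nabla h$ is solenoidal, and \eqref{q1} and \eqref{q2} hold. In particular $q$ is tame, so by Lemma \ref{pot} it is independent of $\rho$ up to a constant. Moreover
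\[
\|\nabla h\|_{(1)}\le C\langle h\rangle_2\le C(\langle p\rangle_2+\langle q\rangle_2)\le CE(1,1).
\]
The remaining statements follow from uniqueness, since all these bounds pass to weak limits.
\end{proof}

\section{The case of a general admissible domain}

We shall use the interior estimate \cite[Lemma 2.2]{JSS}: for almost every $t$,
\begin{equation}\label{int}
|\nabla^ku(x,t)|\le C_kd(x)^{-k}\|u\|_\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}(i)]
Let $s,t$ be Lebesgue points of $u$ as a map into $L^2_\loc(\R^n)$, and let $v=\int_s^tu\,d\tau$. Approximating the indicator of the interval by test functions, we see that $(v,u(s)-u(t))$ is a steady pair. Fix one such time $t_0$ and define
\[
H(t)=\Pi\Big(\int_t^{t_0}u\,d\tau,\ u(t)-u(t_0)\Big).
\]
By the continuity in Lemma \ref{press}, $H$ is measurable and $\Pi$ commutes with integration in $t$. Integrating against $\varphi'$ gives
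\begin{equation}\label{drive}
\Pi(u_\varphi,u_{\varphi'})=H_{\varphi'}\qquad\text{for all }\varphi\in C_c^\infty(-\infty,0).
\end{equation}
This identity determines $H$ up to a time-independent field.

By linearity $\Pi(v,u(s)-u(t))=H(s)-H(t)$. Thus
\[
(u-H)(t)-(u-H)(s)=\Delta v-\nabla q ,
\]
where $q$ is tame and harmonic in $\Omega$. Put $\rho=|t-s|^{1/2}$, so that $E(\rho,\rho)\le C\|u\|_\infty$. If $d=d(x)\ge\rho$, then \eqref{q1} and \eqref{int} give
\[
|\nabla q(x)|\le Cd^{-1}\langle q\rangle_d\le C\frac\rho d\|u\|_\infty,\qquad|\Delta v(x)|\le C\frac{\rho^2}{d^2}\|u\|_\infty .
\]
This proves \eqref{asym}, and hence $H\in\cP$.

Suppose that $\tilde H\in\cP$ also satisfies \eqref{asym}, and let $\nabla h=(H-\tilde H)(t)-(H-\tilde H)(s)$. By \eqref{potest}, $\|\nabla h\|_{(R)}=O(1/R)$ as $R\to\infty$. By the Poincar\'e inequality $h$ is tame, and so it is constant.
\end{proof}

For $R>0$ let $X=L^2((-\infty,0),R^{-2}e^{t/R^2}dt)$. We write $\tn{f}_R$ for the norm $\|f\|_{(R)}$ of $f(x,t)$, regarded as a function of $x$ with values in $X$.

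\begin{lemma}\label{time}
Let $u$, $F$ and all their time derivatives be bounded in $\|\cdot\|_{(1)}$, uniformly in $t<0$. Suppose that $(u_\varphi,u_{\varphi'}+F_\varphi)$ is a steady pair annihilated by $\Pi$ for every $\varphi\in C_c^\infty(-\infty,0)$. Then for all $R>0$
\[
\tn{\partial_tu}_R\le C\big(R^{-2}\tn u_R+\tn F_R\big),\qquad C=C(n,M).
\]
\end{lemma}

\begin{proof}
Expand in an orthonormal basis of $X$ consisting of test functions. By Lemma \ref{cacc}, $u$ and $\partial_tu$ belong to $H^1_\loc(\R^n;X)$, and $(u,F-\partial_tu)$ is an $X$-valued steady pair. Each component is annihilated by $\Pi$, so its pressure is the function $q$ of Lemma \ref{press}.

Let $\chi$ be a cutoff between $B_R(x)$ and $B_{2R}(x)$. We test with $\chi^2\partial_tu$ and take inner products in $X$. For any $c\in X$ this gives
\begin{multline*}
\int\chi^2|\partial_tu|_X^2+\int\chi^2(\nabla u,\partial_t\nabla u)_X\\
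\le\int\chi|\partial_tu|_X\Big(\chi|F|_X+2|\nabla\chi|\big(|\nabla u|_X+|q-c|_X\big)\Big).
\end{multline*}
Integration by parts in time shows that $(w,\partial_tw)_X\ge-\frac12R^{-2}|w|_X^2$. Hence, with all norms $X$-valued,
\[
\|\partial_tu\|_{(R)}\le C\|F\|_{(R)}+CR^{-1}\big(\|\nabla u\|_{(2R)}+\langle q\rangle_{2R}\big).
\]
By \eqref{q2} with $\rho=\epsilon R$, the last term is at most
\[
C\epsilon^\delta\big(\epsilon^{-2}R^{-2}\|u\|_{(R)}+\|F\|_{(R)}+\|\partial_tu\|_{(R)}\big).
\]
Choose $\epsilon$ so that $C\epsilon^\delta\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
Let $\eta\in C_c^\infty(0,1)$, and let $*$ denote convolution in time. By \eqref{drive} and \eqref{potest}, Lemma \ref{time} applies to $\partial_t^k(\eta*u)$ with $F=\partial_t^{k+1}(\eta*H)$, and $\|F(t)\|_{(1)}\le C_{k,\eta}[H]$. By induction,
\begin{equation}\label{iter}
\tn{\partial_t^k(\eta*u)}_R\le C_{k,\eta}\big(R^{-2k}\|u\|_\infty+[H]\big),\qquad R\ge1 .
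\end{equation}
If $[H]=0$, it follows that
\[
\int_{-R^2}^0\int_{B_R}|\partial_t^k(\eta*u)|^2\le C_{k,\eta}\|u\|_\infty^2R^{n+2-4k}.
\]
Take $4k>n+2$ and let $R\to\infty$. Then $\eta*u$ is a bounded polynomial in $t$, so it is independent of $t$. Since $\eta$ is arbitrary, $u$ is steady. The converse follows from the uniqueness of $H$.
\end{proof}

Part (iii) follows from part (ii) and the next lemma.

\begin{lemma}\label{periodic}
Suppose that $n\le3$ or that $\partial\Omega$ is uniformly $C^1$. For $V\in\cH+i\cH$ and real $\tau\ne0$, the field $\operatorname{Re}(e^{i\tau t}V)$ is the driving flow of a bounded ancient solution.
\end{lemma}

We use the following boundary estimate for $H^1$ solutions of $-\Delta v+\nabla p=g$, $\dv v=0$, that vanish on a Lipschitz graph through $x$:
\begin{equation}\label{W1p}
\|\nabla v\|_{L^\ell(\Omega_r(x))}\le C\big(r^{-1}\|v\|_{L^\ell(\Omega_{Cr}(x))}+r\|g\|_{L^\ell(\Omega_{Cr}(x))}\big).
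\end{equation}
If $n\le3$, it holds for some $\ell\in(n,6)$, with $\ell$ and $C$ depending only on the Lipschitz constant. For $C^1$ graphs and small $r$, it holds for all $n$ and $2\le\ell<\infty$. See \cite{BS,DM,MW}, and \cite[Section 2]{Shen} for this local form.

\begin{proof}[Proof of Lemma \ref{periodic}]
We first approximate $V$ by solenoidal fields in $L^2$. Let $\chi_k$ be a cutoff between $B_k(0)$ and $B_{2k}(0)$, and let $D\supset\Omega_{2k}(0)$ be a John domain from (G2) of diameter at most $Ck$. The function $f=V\cdot\nabla\chi_k$ has mean zero. In a John domain, each $\psi\in H^1(D)$ satisfies
\[
|\psi(y)-c_\psi|\le C\int_{\{x\in D:\ |x-y|\le C\operatorname{dist}(x,\partial D)\}}\frac{|\nabla\psi(x)|}{|x-y|^{n-1}}\,dx
\]
for a suitable constant $c_\psi$; see \cite{DD}. So $|\int f\psi|\le\int W|\nabla\psi|$, where
\[
W(x)=C1_D(x)\int_{|x-y|\le Cd(x)}\frac{|f(y)|}{|x-y|^{n-1}}\,dy .
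\]
We have $\|W\|_{(1)}\le Ck\|f\|_{(1)}\le C\|V\|_{(1)}$, and $W$ vanishes on any fixed ball when $k$ is large. By the Hahn--Banach theorem there is a field $Z$ with $|Z|\le W$ and $\int f\psi=\int Z\cdot\nabla\psi$ for all $\psi$. The fields $V_k=\chi_kV+Z\in L^2$ are solenoidal and bounded in $\|\cdot\|_{(1)}$, and they converge locally to $V$.

The Lax--Milgram lemma gives divergence-free $U_k\in H^1_0(\Omega)$ with
\[
i\tau U_k-\Delta U_k+\nabla p_k=i\tau V_k .
\]
Lemma \ref{cacc} shows that $\langle p_k\rangle_R\le C_kR^{1-n/2}$ for $R\ge1$, so $p_k$ is tame. Lemma \ref{time}, applied to the real and imaginary parts of $e^{i\tau t}U_k$, gives
\[
|\tau|\|U_k\|_{(R)}\le CR^{-2}\|U_k\|_{(R)}+C|\tau|\|V_k\|_{(R)} .
\]
Taking $R$ large, we see that the $U_k$ are bounded in $\|\cdot\|_{(1)}$. A weak limit $U$ satisfies $\Pi(U,i\tau(V-U))=0$.

Since $V$ is a gradient, $U$ solves the steady system with force $-i\tau U$. Lemma \ref{cacc}, Sobolev's inequality, and \eqref{W1p} together with its interior version show that $U$ is bounded; for $n\ge4$ the last two are applied finitely many times. Finally, $u=\operatorname{Re}(e^{i\tau t}U)$ satisfies \eqref{drive} with $H=\operatorname{Re}(e^{i\tau t}V)$.
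\end{proof}

\section{The cases of a graph domain or a cone}

We begin with steady solutions. For cones we need a weighted inequality, which holds in every dimension.

\begin{lemma}\label{mellin}
Let $\Gamma$ be the cone over a Lipschitz domain $\Sigma\ne S^{n-1}$, and let $0\le\sigma\le n/2-1$. Let $w\in H^1_0(\Gamma)$ be divergence-free, with bounded support not containing $0$. There is a divergence-free $\Phi\in H^1_\loc(\R^n\setminus\{0\})$, vanishing outside $\Gamma$ and with zero flux through the spheres $|x|=r$, such that
\[
\int|x|^{n-2-2\sigma}|\nabla\Phi|^2\le C\int|x|^{2\sigma+2-n}|\nabla w|^2\le C'\Big|\int\nabla w:\nabla\Phi\Big| .
\]
The constants depend only on $\Sigma$.
\end{lemma}

\begin{proof}
For $\kappa=-\sigma+i\tau$ let $U_\kappa(\theta)=\int_0^\infty r^{-\kappa-1}w(r\theta)\,dr$. We regard $U=U_\kappa$ as a function on the whole sphere, and write $U=f\theta+\xi$ with $\xi$ tangential. Put
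\[
\beta=\kappa+n-1,\qquad\kappa'=2-n-\kappa,\qquad m=\beta(1-\kappa)=n-1+\kappa\kappa' .
\]
Then $\operatorname{Re}m=n-1+\sigma(n-2-\sigma)+\tau^2\ge n-1$. The numbers $\operatorname{Re}m$, $|m|$, $|\beta|^2$ and $1+\tau^2$ are comparable.

The condition $\dv w=0$ reads $\dv_S\xi=-\beta f$, so $f$ has mean zero. Define
\[
TU=c\bar f\theta+\bar\xi,\qquad c=\frac{\bar\beta}{1-\kappa}=\frac{|\beta|^2}m .
\]
Then $r^{\kappa'}TU$ is divergence-free, has zero flux, and vanishes outside $\Gamma$. Let $\Phi=\frac1{2\pi}\int r^{\kappa'}TU_\kappa\,d\tau$, and let $\|U\|_\kappa^2=\int_{S^{n-1}}(|\nabla_SU|^2+|m||U|^2)$, where $\nabla_S$ acts on Cartesian components. Clearly $\|TU\|_\kappa\le C\|U\|_\kappa$. By Plancherel's theorem and the Friedrichs inequality on $\Sigma$, it suffices to prove
\begin{equation}\label{coerc}
\operatorname{Re}Q\ge C^{-1}\|U\|_\kappa^2,\qquad Q=\int_{S^{n-1}}\big(\kappa\kappa'U\cdot TU+\nabla_SU:\nabla_STU\big).
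\end{equation}

Let $\nabla$ now denote the covariant derivative on the sphere. Then
\[
\nabla_SU:\nabla_STU=(\nabla f-\xi)\cdot(c\nabla\bar f-\bar\xi)+(fI+\nabla\xi):(c\bar fI+\nabla\bar\xi).
\]
Integrating by parts and using $\dv_S\xi=-\beta f$, we obtain
\[
Q=\int_{S^{n-1}}\Big(|\nabla\xi|^2+(m-n+2)|\xi|^2+\frac{|\beta|^2}m\big(|\nabla f|^2+(m-2n)|f|^2\big)\Big).
\]
Expand $f=\sum_{l\ge1}f_l$ in spherical harmonics, with eigenvalues $\Lambda_l=l(l+n-2)$. Then $\xi=\xi_0+\sum_l\beta\Lambda_l^{-1}\nabla f_l$ with $\dv_S\xi_0=0$. By Bochner's formula these pieces are orthogonal in $L^2$ and in $H^1$, and $\int|\nabla^2f_l|^2=(\Lambda_l-n+2)\Lambda_l\int|f_l|^2$. Thus
\begin{gather*}
Q=\int\big(|\nabla\xi_0|^2+(m-n+2)|\xi_0|^2\big)+|\beta|^2\sum_{l\ge1}s_l\int|f_l|^2,\\
s_l=2+\frac{m-2n+4}{\Lambda_l}+\frac{\Lambda_l-2n}m .
\end{gather*}
For $l\ge2$ we have $\Lambda_l\ge2n$, and so $\operatorname{Re}s_l\ge C^{-1}(1+|m|/\Lambda_l+\Lambda_l/|m|)$. For $l=1$,
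\[
\operatorname{Re}s_1=\operatorname{Re}\Big(\frac{m+2}{n-1}-\frac{n+1}m\Big)\ge0 .
\]
Consequently $\operatorname{Re}Q\ge C^{-1}\|U-U^1\|_\kappa^2$, where $U^1=f_1\theta+\beta\Lambda_1^{-1}\nabla f_1$.

The components of $U^1$ are polynomials of degree at most two, and $U$ vanishes on the nonempty open set $S^{n-1}\setminus\overline\Sigma$. Hence
\[
\|U^1\|_\kappa\le C|m|^{1/2}\|U^1\|_{L^2(S^{n-1}\setminus\Sigma)}\le C\|U-U^1\|_\kappa ,
\]
and \eqref{coerc} follows.
\end{proof}

\begin{lemma}\label{steady}
Let $\Gamma$ be a Lipschitz epigraph with $n\le3$, or a cone as in Lemma \ref{mellin}. Let $\Omega$ be $\Gamma$ itself, or a Lipschitz domain agreeing with $\Gamma$ outside a ball. Let $v\in H^1_\loc(\R^n)$ vanish outside $\Omega$ and solve the homogeneous steady Stokes system in $\Omega$. If $\int_{B_R}|\nabla v|^2\le CR^{n-2}$ for all $R>0$, then $v=0$.
\end{lemma}

\begin{proof}
Suppose first that $\Omega=\Gamma$ is an epigraph. By \eqref{W1p} and Sobolev's inequality, $\|\nabla v\|_{L^\ell(B_R)}\le CR^{n/\ell-1}\to0$. So $v=0$. Here the hypothesis was used only for large $R$.

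Next let $\Gamma$ be a cone. Put $\Gamma_j=\Gamma\cap\{2^j<|x|<2^{j+1}\}$ and $e_j=\int_{\Gamma_j}|x|^{2\sigma+2-n}|\nabla v|^2$. We claim that
\begin{equation}\label{hole}
\sum_{i<j<k}e_j\le C(e_i+e_k),
\end{equation}
uniformly for $0\le\sigma\le n/2-1$, whenever $\Omega$ agrees with $\Gamma$ for $|x|>2^i$. Let $\chi$ be a radial cutoff that rises from $0$ to $1$ across $\Gamma_i$ and falls to $0$ across $\Gamma_k$. Since $v$ has zero flux through spheres, there is a Bogovskii field $b$ for $v\cdot\nabla\chi$ in each of these two shells. Apply Lemma \ref{mellin} to $w=\chi v-b$. Testing the equation with $\chi\Phi$ gives
\[
\int\nabla w:\nabla\Phi=\int p\,\nabla\chi\cdot\Phi+\int\sum_l\partial_l\chi\,(v\cdot\partial_l\Phi-\partial_lv\cdot\Phi)-\int\nabla b:\nabla\Phi .
\]
The integrands on the right are supported in $\Gamma_i\cup\Gamma_k$. Since $\Phi$ has zero flux, we may subtract from $p$ its mean on each shell. The $L^2$ norm of what remains is bounded by that of $\nabla v$. With the Friedrichs inequality for $v$ and $\Phi$, the right side is therefore at most
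\[
C(e_i+e_k)^{1/2}\Big(\int|x|^{n-2-2\sigma}|\nabla\Phi|^2\Big)^{1/2}
\]
in absolute value. This proves \eqref{hole}.

For $\sigma=0$ the $e_j$ are bounded, hence summable by \eqref{hole}. If $\Omega=\Gamma$, we let $i\to-\infty$ and $k\to\infty$ and obtain $v=0$. Otherwise, note that summability for some $\sigma$ implies $\sum_{j>i}e_j\le Ce_i$. So $e_j$ decays geometrically, at a rate independent of $\sigma$, and we can increase $\sigma$ by a fixed amount. After finitely many steps we reach $\sigma=n/2-1$, which means that $\nabla v\in L^2$.

We also have $\nabla v\in L^2$ if $\Omega$ is a perturbed epigraph. To see this, let $\chi$ vanish on a ball containing the perturbation and equal $1$ near infinity. Put $w=\chi v-b$, where $b$ is a Bogovskii field for $v\cdot\nabla\chi$ in a bounded part of $\Gamma$. The identity above gives $|\int\nabla w:\nabla\Phi|\le C\|\nabla\Phi\|_{L^2}$ for divergence-free $\Phi\in C_c^\infty(\Gamma)$. By the Riesz theorem there is a divergence-free no-slip field $w'$ in $\Gamma$, with $\nabla w'\in L^2$, such that $w-w'$ solves the homogeneous system. The first paragraph shows that $w=w'$.

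Finally, let $\nabla v\in L^2$. Test the equation with $\chi v-b$, where $\chi$ is a cutoff between $B_R$ and $B_{2R}$, and $b$ is a Bogovskii field in a John domain containing $\Omega_{2R}(0)$. This gives
\[
\int\chi|\nabla v|^2\le C\|\nabla v\|_{L^2}R^{-1}\|v\|_{L^2(B_{2R}\setminus B_R)} .
\]
For large $R$, $v$ vanishes on a fixed proportion of the annulus. So the right side is at most $C\|\nabla v\|_{L^2}\|\nabla v\|_{L^2(B_{2R}\setminus B_R)}$, which tends to $0$.
\end{proof}

The next lemma reduces the a priori estimate to a statement about steady solutions. Times are always chosen outside the exceptional null sets.

\begin{lemma}\label{blow}
Let $\Omega$ be admissible. Let $u_k$ be bounded ancient solutions with $\|u_k\|_\infty\le1$, $[H_k]\to0$ and $|u_k(x_k,t_k)|\ge\epsilon>0$. Put
\[
d_k=d(x_k),\qquad\Omega^k=(\Omega-x_k)/d_k,\qquad\tilde u_k(y,s)=u_k(x_k+d_ky,t_k+d_k^2s).
\]
Then a subsequence of $\tilde u_k$ converges weakly$^*$ on $\R^n\times(-\infty,0)$ to a time-independent, divergence-free field $v\not\equiv0$, and $\int_{B_R(y)}|\nabla v|^2\le CR^{n-2}$ for all balls. In any open set whose compact subsets eventually lie in $\Omega^k$, the field $v$ solves the homogeneous steady system, and time averages of $\tilde u_k$ converge to $v$ locally uniformly.
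\end{lemma}

\begin{proof}
The estimates \eqref{asym}, \eqref{potest}, \eqref{int} and Lemmas \ref{cacc} and \ref{time} hold for all radii and are invariant under parabolic rescaling. So they hold in $\Omega^k$ with the same constants, and so does \eqref{iter}. A weak$^*$ limit $v$ satisfies \eqref{iter} with $[H]=0$. As in the proof of Theorem \ref{A}(ii), it is independent of time.

The gradient bound follows from Lemma \ref{cacc} applied to $(\tilde u_k)_\varphi$, with $\varphi\ge0$, $\int\varphi=1$ and $\int|\varphi'|\le R^{-2}$. The equation passes to the limit, and \eqref{int} gives the locally uniform convergence of time averages. By \eqref{asym},
\[
|\tilde u_k(0,s)-\tilde u_k(0,0)|\le C|s|^{1/2}+[H_k]\qquad\text{for a.e. }s\in(-1,0).
\]
Averaging over a short interval $(-s_0,0)$, we get $|v(0)|\ge\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} when $\Omega$ is not exterior]
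By Lemmas \ref{cacc} and \ref{steady}, $\mathcal S=\{0\}$. We next prove that
\begin{equation}\label{apriori}
\|u\|_\infty\le C[H] .
\end{equation}
If this fails, there are $u_k$ with $\|u_k\|_\infty=1$ to which Lemma \ref{blow} applies with $\epsilon=\frac12$. Along a subsequence, one of the following holds.
\begin{enumerate}
\item $d_k/(1+|x_k|)\to0$. Then $\Omega^k$ converges locally to a rotated Lipschitz epigraph. If $n\ge4$ this is a half-space, by the $C^1$ assumption.
\item $x_k$ converges to a point of $\Omega$. Then $\Omega^k$ converges to a translate of a dilate of $\Omega$.
\item $|x_k|\to\infty$, and $d_k$ is comparable to $|x_k|$. Then $\Omega^k$ converges to a Lipschitz epigraph in case (a), and to a translate of the cone in case (b).
\end{enumerate}
In each case $v$ vanishes outside the limit domain, and Lemma \ref{steady} gives $v=0$. This contradiction proves \eqref{apriori}.

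It remains to show that every $H\in\cP$ occurs. By \eqref{potest}, $\|H(t)\|_{(1)}$ is essentially bounded on bounded intervals. Extend $H|_{(-T,0)}$ to an even $2T$-periodic function of $t$. This does not increase $[H]$, and neither does taking Fej\'er means. A diagonal argument gives trigonometric polynomials $H_j$ in $t$, with coefficients in $\cH$, such that $[H_j]\le[H]$ and $H_j\to H$ in $L^2$ on bounded subsets of $\Omega\times(-\infty,0)$.

By Lemma \ref{periodic}, $H_j$ is the driving flow of a bounded ancient solution $u_j$. By \eqref{apriori}, $\|u_j\|_\infty\le C[H]$. Let $u$ be a weak$^*$ limit. Lemma \ref{press} shows that $u$ is a bounded ancient solution satisfying \eqref{drive}. Its driving flow is therefore $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(i)]
We identify $\cH$ and $\cP$, allowing $\Sigma=S^{n-1}$. The assertion then follows from Theorem \ref{B}, whose remaining case is proved in Section 5.

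Let $Y_j$ be orthonormal Neumann eigenfunctions corresponding to $\mu_j$. Let $\chi$ be radial, equal to $0$ on a large ball and to $1$ near infinity. The function $\chi r^{\mu_j}Y_j$ has zero Neumann data, and its Laplacian has bounded support and mean zero. Adding a finite energy solution of the Neumann problem, we get a function $h_j$ for which $V_j=\nabla h_j$ is solenoidal. Gradient estimates on dyadic shells give
\begin{equation}\label{Vj}
V_j=\nabla(r^{\mu_j}Y_j)+O(r^{-n/2})\ \text{ as }r\to\infty,\qquad |V_j|\le C(1+r)^{\mu_j-1}.
\end{equation}
So $V_1,\dots,V_N$ are independent elements of $\cH$.

Conversely, let $\nabla h\in\cH$. On large spheres the mean of $h$ is constant, since the flux vanishes. The coefficient of $Y_j$ is $c_jr^{\mu_j}+c_j'r^{2-n-\mu_j}$, and $\|\nabla h\|_{(1)}<\infty$ forces $c_j=0$ for $j>N$. Hence $h-\sum_{j\le N}c_jh_j$ has finite energy. It is therefore tame, and so constant.

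Since $d(x)\le C(1+|x|)$, \eqref{holder} and \eqref{Vj} imply \eqref{osc}. In the other direction, \eqref{Vj} and orthogonality on the shell $R/2<r<R$ show that
\[
\Big\|\sum_jc_jV_j\Big\|_{(R)}\ge C^{-1}\sum_j|c_j|R^{\mu_j-1}
\]
for all $R\ge R_0$, with $R_0$ large. Now \eqref{potest} with $R^2=R_0^2+|t-s|$ gives \eqref{holder}.
\end{proof}

\section{The case of an exterior domain}

We may assume that $\R^n\setminus\Omega\subset B_1$. We write $\bar f(r)$ for the componentwise mean of $f$ over $|x|=r$. Recall the classical results on bounded steady no-slip solutions \cite{CF}, \cite[Chapter V]{Galdi}. For $n=2$ they vanish; this is the Stokes paradox. For $n\ge3$ each has a limit at infinity, and every vector is the limit of exactly one of them. This describes $\mathcal S$.

The expansion of harmonic functions at infinity shows that $\cH=\{V_e:e\in\R^n\}$, where $V_e=e+O(|x|^{-n})$ and $\overline{V_e}(r)=e$ for $r>1$. Thus a driving flow has the form $H(t)=V_{a(t)}$. Letting $|x|\to\infty$ in \eqref{osc}, we get
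\begin{equation}\label{aosc}
|a(t)-a(s)|\le[H].
\end{equation}

\begin{lemma}\label{mean}
Let $u$ be a bounded ancient solution and $z(r,t)=\bar u(r,t)-a(t)$. If $n\ge3$, the additive constant in $a$ can be chosen so that
\begin{equation}\label{z3}
|z(r,t)|\le C\|u\|_\infty r^{2-n},\qquad r\ge2 .
\end{equation}
If $n=2$, there are probability measures $\pi_r$ on $(0,\infty)$, independent of $u$, such that
\begin{equation}\label{z2}
z(r,t)=\int_0^\infty z(2,t-s)\,d\pi_r(s),\qquad r>2,
\end{equation}
and $\pi_r((0,T])\to0$ as $r\to\infty$ for each $T$.
\end{lemma}

\begin{proof}
By \eqref{drive}, $-\Delta u_\varphi+\nabla q=(u-H)_{\varphi'}$ with $q$ tame and harmonic. So $\nabla q=O(1/r)$, and the expansion of $q$ at infinity improves this to $O(r^{1-n})$. The spherical mean of $\nabla q$ is a radial harmonic function with this decay, so it vanishes. Hence $z$ is a bounded ancient solution of the heat equation in $|x|>1$. By \eqref{aosc} we may assume $|z|\le C\|u\|_\infty$.

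Let $n\ge3$, and let $\chi=0$ on $B_{3/2}$ and $\chi=1$ outside $B_2$. Then $\chi z$ solves the heat equation in $\R^n$ with a source supported in $\overline{B_2}$ and bounded by $C\|u\|_\infty$. The heat potential of this source is at most $C\|u\|_\infty(1+r)^{2-n}$. The difference is a bounded ancient caloric function, hence constant. This gives \eqref{z3}.

For $n=2$, let $\pi_r$ be the law of the time at which Brownian motion with generator $\Delta$, started on $|x|=r$, first hits $|x|=2$. This time is almost surely finite, and tends to infinity in probability as $r\to\infty$. Formula \eqref{z2} is optional stopping for a bounded martingale.
\end{proof}

For $n\ge3$ we normalize $a$ by \eqref{z3} from now on. It is then the function $a(t)$ of \cite{JSS}.

\begin{proof}[Proof of Theorem \ref{B} for exterior domains, and of Theorem \ref{C}(ii)]
We claim that
\begin{equation}\label{ext}
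\|u\|_\infty\le C\big([H]+\|a\|_\infty\big).
\end{equation}
Otherwise there are $u_k$ with $\|u_k\|_\infty=1$ and $[H_k]+\|a_k\|_\infty\to0$.

We first show that $u_k\to0$ in $L^\infty(\Omega_R(0)\times(-\infty,0))$ for each $R$. If not, Lemma \ref{blow} applies with bounded $x_k$, and we are in case (1) or (2) of Section 4. Case (1) is excluded by Lemma \ref{steady}. In case (2) we obtain a nonzero bounded steady solution in $\Omega$. For $n=2$ this contradicts the Stokes paradox. For $n\ge3$ its limit at infinity is zero by \eqref{z3}, which is again a contradiction.

So Lemma \ref{blow} applies with $|x_k|\to\infty$. Along a subsequence $-x_k/d_k\to y_0$, and $v$ is a bounded steady solution in $\R^n\setminus\{y_0\}$ that belongs to $H^1_\loc(\R^n)$. Its pressure is square integrable near $y_0$, since the annuli $\epsilon<|y-y_0|<1$, $\epsilon<\frac12$, are uniformly John. A point supports no nonzero element of $H^{-1}$, so the singularity is removable. Thus $v$ is a nonzero constant. This constant is the limit of time averages of $\bar u_k(|x_k|,\cdot)$. But these functions tend to zero uniformly: by \eqref{z3} if $n\ge3$, and by \eqref{z2} and the previous paragraph if $n=2$. This contradiction proves \eqref{ext}.

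By \eqref{aosc} we can arrange that $\|a\|_\infty\le[H]$. For $n=2$ we do so by changing the additive constant in $H$, and for $n\ge3$ by subtracting an element of $\mathcal S$ from $u$. Hence $\inf_{v\in\mathcal S}\|u-v\|_\infty\le C[H]$. Surjectivity now follows as in Section 4, after subtracting a suitable element of $\mathcal S$ from each $u_j$.

If $\partial\Omega$ is $C^2$, the fields $V_e$ are bounded, so $V_{a(\cdot)}\in\cP$ exactly when $a$ is bounded. Together with the description of $\mathcal S$, this gives Theorem \ref{C}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(iii)]
Choose inductively $r_j\to\infty$ and $0<T_j<T_j'$ such that
\[
\pi_{r_j}([T_j,T_j'])>1-1/j,\qquad T_{j+1}>T_j'+2j .
\]
Fix a unit vector $e$. Let $a(t)=(-1)^je$ for $T_j\le-t\le T_j'+j$. Extend $a$ linearly between these intervals, and by $-e$ on $(-T_1,0)$. Then $a$ is bounded and Lipschitz, and $a'(t)\to0$ as $t\to-\infty$. Let $u$ be the bounded ancient solution driven by $V_{a(t)}$.

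If $t_k\to-\infty$, every weak$^*$ limit of $u(\cdot,t_k+\cdot)$ has a steady driving flow, by \eqref{drive}, and so is zero. Near $|x|=2$ the field $u$ is uniformly continuous in $(x,t)$, by \eqref{asym} and \eqref{int}. Hence $\bar u(2,t)\to0$ as $t\to-\infty$. For fixed $t$, \eqref{z2} now gives
\[
\bar u(r_j,t)=a(t)-(-1)^je+o(1)\qquad\text{as }j\to\infty .
\]
So even the circular means of $u(\cdot,t)$ have no limit at infinity.
\end{proof}

\end{document}
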